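\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\scp}[2]{\langle #1,#2\rangle}

\title{Lattice Approximation for Stochastic Reaction Diffusion Equations:\\ A Short Proof by Doubling the Space Variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Sauer and Stannat on strong convergence of finite differences for stochastic reaction diffusion systems with one-sided Lipschitz drift and multiplicative noise. Instead of interpolating the lattice solution and squaring the error, we interpolate the squared errors. The resulting functional satisfies a linear Gronwall inequality with a deterministic coefficient, and no a priori estimate for the lattice solution is needed. We recover both the implicit and the explicit rate, under weaker assumptions. The implicit estimate contains a term $n^{-1/2}$ that is missing from the original statement, and we show that it cannot be dropped in general.

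\medskip\noindent
\emph{AMS subject classification:} Primary 60H15, 60H35; Secondary 35R60, 65C30.
\end{abstract}

\section{Introduction}

Models of excitable media typically combine diffusion, a cubic reaction term and a recovery variable that does not diffuse. With noise, they take the form
\begin{equation}\label{eq:SRDE}
\begin{split}
\mathrm{d}v &= \big[\partial_\xi^2 v+\phi_1(\xi,v,w)\big]\dd t+b_1(\xi,v,w)\sqrt{Q_1}\dd W_1,\\
\mathrm{d}w &= \phi_2(\xi,v,w)\dd t+b_2(\xi,v,w)\sqrt{Q_2}\dd W_2,
\end{split}
\end{equation}
where $\xi\in(0,1)$ and $v$ has homogeneous Neumann boundary conditions. The FitzHugh--Nagumo system is the standard example. Two features complicate the numerical analysis: the drift is only one-sided Lipschitz, and the second equation has no smoothing effect. Sauer and Stannat \cite[Theorem 3.1]{SS15} proved that the finite difference approximation of \eqref{eq:SRDE} nevertheless converges in every $p$th mean, at a rate governed by the regularity of $v$. Our aim is a simpler proof of that theorem.

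For globally Lipschitz coefficients, strong rates for lattice approximations go back to Gy\"ongy \cite{Gy99}; see Gy\"ongy and Millet \cite{GM09} for the variational setting. The proof in \cite{SS15} applies It\^o's formula to the distance between $X=(v,w)$ and the linear interpolation of the lattice solution $X^n=(v^n,w^n)$. Interpolation does not commute with the nonlinearities, and the resulting defect is controlled by exponential moments for $v^n$ and a gradient estimate for $w^n$, both uniform in $n$. In \cite{SS16} the same authors reach the rate $1/n$ for a related system, with additive noise in $v$ and a different boundary scheme, again through improved a priori estimates for the approximations. For scalar equations, Majee and Prohl \cite{MP18} and Liu and Qiao \cite{LQ21} treat finite elements with monotone drift, and Sapountzoglou and Zimmermann \cite{SZ24} treat finite volumes for the stochastic heat equation. These works use bounds in norms stronger than that of the basic energy estimate.

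We work instead with
\begin{equation}\label{eq:Yintro}
Y(t)=\sum_k\int_0^1\abs{X(t,\xi)-X^n_k(t)}^2\,\psi_k(\xi)\dd\xi ,
\end{equation}
where the $\psi_k$ are hat functions. Here a value of $X$ is always compared with a value of $X^n$, so the one-sided Lipschitz condition applies directly. The two Laplacians together contribute at most $5n^{-2}\norm{\partial_\xi v}^2$, because averaging against hat functions does not increase the Dirichlet energy. Gronwall's lemma and the energy estimate for the \emph{exact} solution then bound the error in terms of the initial data, which already proves convergence. A short trace estimate converts this bound into the form stated in \cite{SS15}.

Several ideas are borrowed. Doubling the variables to estimate a numerical error is Kuznetsov's method for conservation laws \cite{Ku76}. Comparing discrete and continuous functions through a coupling of the underlying measures is the idea of the $TL^2$ distance of Garc\'ia Trillos and Slep\v{c}ev \cite{GS16}. Burago, Ivanov and Kurylev \cite{BIK14} use averaging and interpolation maps that almost do not increase the energy, and the expansion of \eqref{eq:Yintro} involves the lumped mass norm \cite[Chapter 15]{Th06}. The setting, the use of It\^o's formula and the estimate for the covariance kernel come from \cite{SS15}, but no result of that paper is used.

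Sections 2 and 3 give the assumptions, the scheme and the theorem. Section 4 collects the estimates for the exact solution, and Section 5 contains the error analysis. In Section 6 we deduce rates that require no regularity hypothesis on the solution.

\section{Mathematical Setting and Assumptions}

Let $H=L^2(0,1)$, $V=H^1(0,1)$, $\mathcal H=H\times H$ and $\mathcal V=V\times H$. We write $\norm{\cdot}$ and $\scp{\cdot}{\cdot}$ for spatial $L^2$ norms and pairings, a prime for $\partial_\xi$, and
\[
[Z]_p:=\big(\EE\abs{Z}^p\big)^{1/p}
\]
for a real random variable $Z$. Fix $T>0$ and independent cylindrical Wiener processes $W_1,W_2$ on $H$, defined on a filtered probability space satisfying the usual conditions.

\begin{assum}\label{ass:drift}
There are $L>0$ and $1<m\le3$ such that $\phi=(\phi_1,\phi_2)$ satisfies
\begin{align}
2\big(\phi(\xi,x_1)-\phi(\xi,x_2)\big)\cdot(x_1-x_2)&\le L\abs{x_1-x_2}^2,\label{eq:onesided}\\
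\abs{\phi_1(\xi_1,x_1)-\phi_1(\xi_2,x_2)}&\le L\big(1+\abs{v_1}^{m-1}+\abs{v_2}^{m-1}\big)\big(\abs{\xi_1-\xi_2}+\abs{v_1-v_2}\big)\notag\\
&\quad+L\abs{w_1-w_2},\notag\\
\abs{\phi_2(\xi_1,x_1)-\phi_2(\xi_2,x_2)}&\le L\big(\abs{\xi_1-\xi_2}+\abs{v_1-v_2}+\abs{w_1-w_2}\big)\notag
\end{align}
for all $\xi,\xi_i\in[0,1]$ and $x_i=(v_i,w_i)\in\R^2$.
\end{assum}

\begin{assum}\label{ass:noise}
For $j=1,2$, the operator $\sqrt{Q_j}$ has an integral kernel $q_j\in H^\theta((0,1)^2)$ with $\theta>\frac12$. Moreover, $\abs{b_j}\le1$ and
\[
\abs{b_j(\xi_1,x_1)-b_j(\xi_2,x_2)}\le\abs{\xi_1-\xi_2}+\abs{v_1-v_2}+\abs{w_1-w_2}.
\]
\end{assum}

\begin{assum}\label{ass:init}
The initial value $(v_0,w_0)$ is $\mathcal F_0$-measurable, with $v_0\in L^\infty(\Omega;C([0,1]))$ and $w_0\in L^\infty(\Omega;C^1([0,1]))$.
\end{assum}

These hypotheses follow from those of \cite{SS15}. We do not need the dissipativity condition (A2) imposed there, nor the additional requirement $q_2\in H^1\cap L^\infty$. The letter $C$ denotes constants that depend only on the moment under consideration, on $T$, $L$, $\max\abs{\phi(\cdot,0)}$, $q_1$, $q_2$, and on the bounds in Assumption \ref{ass:init}.

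We record three elementary facts. Since $m\le 3$, for $x=(v,w)\in\R^2$ we have
\begin{equation}\label{eq:growth}
\abs{\phi(\xi,x)}\le C(1+\abs v^3+\abs w),\qquad
\abs{\phi(\xi,x)-\phi(\zeta,x)}\le C(1+\abs v^3)\abs{\xi-\zeta}.
\end{equation}
The Sobolev embedding $H^\theta((0,1)^2)\hookrightarrow C([0,1];H)$ gives
\begin{equation}\label{eq:qbound}
\sup_\xi\norm{q_j(\xi,\cdot)}\le C .
\end{equation}
Finally, $\norm u_{L^\infty}^2\le\norm u^2+2\norm u\norm{u'}$ for $u\in V$, and therefore
\begin{equation}\label{eq:L6}
\norm u_{L^6}^6\le C\norm u^4\big(\norm u^2+\norm{u'}^2\big).
\end{equation}

Write \eqref{eq:SRDE} as $\mathrm dX=\mathcal A(X)\dd t+\mathcal B(X)\dd W$ in the triple $\mathcal V\subset\mathcal H\subset\mathcal V^*$. The map $\mathcal A$ is hemicontinuous, and \eqref{eq:onesided}--\eqref{eq:L6} give
\begin{gather*}
2\scp{\mathcal A(x)-\mathcal A(y)}{x-y}+\norm{\mathcal B(x)-\mathcal B(y)}_{\rm HS}^2\le C\norm{x-y}^2,\qquad \norm{\mathcal B(x)}_{\rm HS}\le C,\\
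2\scp{\mathcal A(x)}{x}+\norm x_{\mathcal V}^2\le C(1+\norm x^2),\qquad
\norm{\mathcal A(x)}_{\mathcal V^*}^2\le C(1+\norm x_{\mathcal V}^2)(1+\norm x^4).
\end{gather*}
Under these conditions, and for initial values in $L^6(\Omega;\mathcal H)$, \cite[Theorem 1.1]{LR10} provides a unique variational solution $X=(v,w)$. This is a continuous adapted $\mathcal H$-valued process in $L^2([0,T]\times\Omega;\mathcal V)$ that almost surely satisfies the integrated equation in $\mathcal V^*$. It\^o's formula
\[
\mathrm d\norm X^2=\big(2\scp{\mathcal A(X)}{X}+\norm{\mathcal B(X)}_{\rm HS}^2\big)\dd t+2\scp{X}{\mathcal B(X)\dd W}
\]
holds by \cite[Theorem 4.2.5]{PR07} and localization.

\section{The Finite Differences Scheme and the Main Result}

Let $n\ge2$, $h=1/n$, $\xi_k=kh$ and $\Delta_k=[\xi_{k-1},\xi_k)$. For $1\le k\le n$, let $q^n_{j,k}\in H$ be the step function whose value on $\Delta_l$ is the mean of $q_j$ over $\Delta_k\times\Delta_l$. Put $q^n_{j,0}=0$. The scheme of \cite{SS15} for $X^n_k=(v^n_k,w^n_k)$ reads
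\begin{equation}\label{eq:scheme}
\begin{split}
\mathrm dv^n_k&=\big[(A^nv^n)_k+\phi_1(\xi_k,X^n_k)\big]\dd t+b_1(\xi_k,X^n_k)\scp{q^n_{1,k}}{\mathrm dW_1},\\
\mathrm dw^n_k&=\phi_2(\xi_k,X^n_k)\dd t+b_2(\xi_k,X^n_k)\scp{q^n_{2,k}}{\mathrm dW_2},\qquad k\in K,
\end{split}
\end{equation}
with $X^n_k(0)=(v_0(\xi_k),w_0(\xi_k))$ and the discrete Neumann Laplacian
\[
(A^nu)_k:=n^2\sum_{l\in K,\ \abs{l-k}=1}(u_l-u_k).
\]
In \cite{SS15} the equations are written for all $n+1$ nodes together with the constraints $u_0=u_1$ and $u_n=u_{n-1}$, which the dynamics need not preserve. One may keep either the boundary equations or the constraints, and our proof covers both choices:
\begin{itemize}
\item[(a)] $K=\{0,\dots,n\}$;
\item[(b)] $K=\{1,\dots,n-1\}$, with $X^n_0:=X^n_1$ and $X^n_n:=X^n_{n-1}$.
\end{itemize}
With $K':=K\setminus\{\min K\}$ and $\nabla u_k:=u_k-u_{k-1}$, summation by parts gives in both cases
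\begin{equation}\label{eq:SBP}
\sum_{k\in K}(A^nu)_k\,y_k=-n^2\sum_{k\in K'}\nabla u_k\,\nabla y_k .
\end{equation}
(The last row of $A^n$ is printed in \cite{SS15} with the opposite sign. This is immaterial under the constraints; without them, \eqref{eq:SBP} dictates the sign above.) The system \eqref{eq:scheme} has a continuous one-sided Lipschitz drift and Lipschitz noise coefficients, hence a unique global solution \cite[Theorem 3.1.1]{PR07}.

For a lattice vector $u$, extended by the constraints in case (b), let $\tilde u$ be the piecewise linear function with $\tilde u(\xi_k)=u_k$ for $0\le k\le n$. The error is $E^n:=X-\tilde X^n$. For $f\in H$ let $\delta f:=f(\cdot+h)-f$, regarded as an element of $L^2(0,1-h)$. Define
\[
D_n(u):=\Big(h\sum_{k\in K'}\abs{\nabla u_k}^2\Big)^{1/2},\qquad
I_n(f):=\norm{\delta f'},\qquad
J_n:=\Big(\int_0^TI_n(v(t))^2\dd t\Big)^{1/2}.
\]

\begin{thm}\label{thm:main}
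Let Assumptions \ref{ass:drift}--\ref{ass:init} hold and let $1\le p<\infty$. Then, for all $n\ge2$,
\begin{align}
\Big[\sup_{t\le T}\norm{E^n(t)}\Big]_p&\le C\Big(\big[\norm{E^n(0)}\big]_p+\big[D_n(v^n(0))\big]_p+n^{-1/2}\Big),\label{eq:main0}\\
\Big[\sup_{t\le T}\norm{E^n(t)}\Big]_p&\le C\Big(\big[\norm{E^n(0)}\big]_p+[J_n]_p^{1/2}+n^{-1/2}\Big),\label{eq:main1}
\end{align}
and both right-hand sides tend to $0$ as $n\to\infty$. If moreover $v\in L^{p^*}(\Omega;L^2(0,T;H^{1+\alpha}))$ for some $\alpha>0$ and $p^*\ge p$, then
\begin{equation}\label{eq:main2}
\Big[\sup_{t\le T}\norm{E^n(t)}\Big]_p\le C'\Big(\big[\norm{E^n(0)}\big]_p+n^{-\frac12\min\{1,\alpha\}}\Big),
\end{equation}
where $C'$ depends also on $\alpha$ and on the norm of $v$ in that space.
\end{thm}

\begin{rem}
Estimates \eqref{eq:main1} and \eqref{eq:main2} correspond to the two assertions of \cite[Theorem 3.1]{SS15}, with the following differences.
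\begin{enumerate}
\item The right-hand sides in \cite{SS15} contain the larger moments $[\,\cdot\,]_{2p}$. Also, the integral defining $I_n$ is taken there over all of $(0,1)$. However $v'$ is continued past the boundary, that quantity dominates ours.

\item The term $n^{-1/2}$ in \eqref{eq:main1} arises in the proof in \cite{SS15} but is omitted from the statement, which is false without it. Take
\[
\phi=(-v^3,-w),\qquad b_1=0,\quad b_2=1,\qquad v_0=w_0=0,\qquad Q_j=(1-A)^{-2},
\]
where $A$ is the Neumann Laplacian. All hypotheses of \cite{SS15} hold, and $v\equiv0$, so $E^n(0)$ and $I_n(v)$ vanish. But $w(T)$ is Gaussian with a covariance of infinite rank, whereas $\tilde w^n(T)$ lies in a fixed finite-dimensional space. Thus $E^n(T)\ne0$ almost surely.

\item The omission matters only in degenerate cases. If $\liminf_n n[J_n]_2=0$, then the difference quotients $n\,\delta v'$ tend to zero along a subsequence, so $v''=0$ as a distribution for almost all $(t,\omega)$. Otherwise $n^{-1}\le\mathrm{const}\cdot[J_n]_{2p}$ for large $n$. For these $n$, \eqref{eq:main1} gives the estimate exactly as printed in \cite{SS15}, with a constant depending on the solution.
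\end{enumerate}
\end{rem}

\section{A Priori Estimates}

Nothing in this section involves the lattice dynamics. We begin with a standard form of the stochastic Gronwall argument, which will be used twice.

\begin{lem}\label{lem:gronwall}
Let $Y\ge0$ be continuous and adapted, $F\ge0$ progressively measurable, and $M$ a continuous local martingale with $M_0=0$. Suppose that, for a constant $c\ge0$,
\[
Y_t\le Y_0+\int_0^t(cY_s+F_s)\dd s+M_t,\qquad \mathrm d\langle M\rangle_t\le Y_t\,(cY_t+F_t)\dd t .
\]
Then, for every $r>0$,
\[
\EE\sup_{t\le T}Y_t^r\le C(r,c,T)\,\EE Z^r,\qquad Z:=Y_0+\int_0^TF_s\dd s .
\]
\end{lem}

\begin{proof}
Put $S_t=\sup_{s\le t}Y_s$ and $G_t=Z+c\int_0^tY_s\dd s$. We may assume $\EE Z^r<\infty$ and, by stopping, $\EE S_T^r<\infty$. Since $\langle M\rangle_t\le S_tG_t$, the Burkholder--Davis--Gundy inequality gives $\EE S_t^r\le C\,\EE G_t^r+C\,\EE(S_tG_t)^{r/2}$. By Young's inequality, $\EE S_t^r\le C\,\EE G_t^r$.

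For $s\le t$ we have $G_t\le Z+cTS_s+c(t-s)S_t$. Hence $\EE S_t^r\le C(\EE Z^r+\EE S_s^r)$ whenever $t-s$ is below a threshold depending only on $r$ and $c$. Starting from $S_0\le Z$, finitely many such steps reach $T$.
\end{proof}

\begin{prop}\label{prop:energy}
The random variable
\[
\Gamma:=\int_0^T\big(1+\norm{v'}^2+\norm v_{L^6}^6+\norm w^2\big)\dd t
\]
satisfies $\EE\Gamma^r\le C$ for every $r>0$.
\end{prop}

\begin{proof}
By \eqref{eq:onesided}, $2\phi(\xi,x)\cdot x\le C(1+\abs x^2)$. As $\mathcal B$ is bounded, It\^o's formula shows that Lemma \ref{lem:gronwall} applies to $\norm{X(t)}^2+2\int_0^t\norm{v'}^2\dd s$ with constant $F$. So $\sup_t\norm{X(t)}$ and $\int_0^T\norm{v'}^2\dd t$ have moments of all orders. Now use \eqref{eq:L6}.
\end{proof}

The next estimate serves only to pass from \eqref{eq:main0} to \eqref{eq:main1}. It says that oscillations of $v_0$ on the scale of the grid are detected by $J_n$. The test function is a bubble function, as in a posteriori error analysis \cite{Ve94}.

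\begin{prop}\label{prop:trace}
For $1\le p<\infty$,
\[
\big[D_n(v^n(0))\big]_p\le C\Big(\big[\norm{E^n(0)}\big]_p+\big(h+[J_n]_p\big)^{1/2}\Big).
\]
\end{prop}

\begin{proof}
The function $f:=\delta\tilde v^n(0)$ is affine on each cell of $(0,1-h)$, and its nodal values are the differences $\nabla v^n_k(0)$. Let $g(\xi):=f(\xi)\sin^2(\pi n\xi)$, extended by zero. Scaling each cell to $(0,1)$ and using the equivalence of norms on affine functions, we get
\begin{equation}\label{eq:bubble}
D_n(v^n(0))\le C\norm f,\qquad\norm f^2\le C\scp fg,\qquad\norm g+h\norm{g'}\le C\norm f .
\end{equation}

Write $v(t)=v_0+\int_0^t\partial_\xi^2v\dd s+R(t)$, where $R$ collects the reaction and noise terms. By \eqref{eq:growth}, the reaction term has norm at most $C(t\Gamma)^{1/2}$. Since $\mathcal B$ is bounded, the Burkholder--Davis--Gundy inequality and Proposition \ref{prop:energy} give $[\norm{R(t)}]_p\le C\sqrt t$. Testing the equation pathwise with $g(\cdot-h)-g\in V$ yields
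\[
\scp fg=\big\langle\delta\big(\tilde v^n(0)-v_0+v(t)-R(t)\big),g\big\rangle+\int_0^t\scp{\delta v'(s)}{g'}\dd s .
\]
We have $\norm{\delta u}\le2\norm u$ and $\norm{\delta u}\le h\norm{u'}$. Together with \eqref{eq:bubble}, this gives for almost every $t$
\[
D_n(v^n(0))\le C\Big(\norm{E^n(0)}+h\norm{v'(t)}+\norm{R(t)}+h^{-1}\sqrt t\,J_n\Big).
\]
Average over $t\in(0,\tau)$, where $\tau\le T$, and use $\tau^{-1}\int_0^\tau\norm{v'}\dd t\le(\Gamma/\tau)^{1/2}$. Taking moments,
\[
\big[D_n(v^n(0))\big]_p\le C\Big(\big[\norm{E^n(0)}\big]_p+\frac h{\sqrt\tau}+\frac{\sqrt\tau}h\big(h+[J_n]_p\big)\Big).
\]
Here $[J_n]_p<\infty$ because $J_n^2\le4\Gamma$. Choose $\tau=Th^2/(h+[J_n]_p)$.
\end{proof}

\section{Error Estimation, Proof of Theorem \ref{thm:main}}

\textbf{Step 1: (The error functional)}
Let $N=\abs K=n\pm1$. Since \eqref{eq:SBP} gives all nodes the same weight, we need $N$ hat functions of equal mass. The points
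\[
c_k:=\frac12+\frac{k-n/2}N,\qquad k\in K,
\]
are the midpoints of the partition of $(0,1)$ into $N$ equal cells, and $\abs{c_k-\xi_k}\le h/2$. Let $\psi_k\in V$ equal $1$ at $c_k$ and $0$ at the other midpoints, be affine between consecutive midpoints, and be constant on the two outer half-cells. Then
\begin{equation}\label{eq:hats}
\psi_k\ge0,\qquad\sum_{k\in K}\psi_k=1,\qquad\int_0^1\psi_k\dd\xi=\frac1N,\qquad\abs{\xi-\xi_k}\le3h\ \text{ on }\operatorname{supp}\psi_k .
\end{equation}
Let $\mu$ be the probability measure on $(0,1)\times K$ with density $\psi_k(\xi)$. For a lattice vector $u$ and a function $f$, scalar or $\R^2$-valued, put
\[
\hat u:=\sum_{k\in K}u_k\psi_k,\qquad\bar f_k:=N\int_0^1f\psi_k\dd\xi .
\]

\begin{lem}\label{lem:hats}
\begin{enumerate}
\item[(i)] For square integrable $f$, the quantities $\int\abs{f(\xi)-u_k}^2\dd\mu$ and $\norm{f-\tilde u}^2+D_n(u)^2$ are comparable up to absolute constants.
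\item[(ii)] For $f\in V$ we have $N\sum_{k\in K'}\abs{\nabla\bar f_k}^2\le\norm{f'}^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For fixed $\xi$, the values $u_k$ with weights $\psi_k(\xi)$ have mean $\hat u(\xi)$. Their variance is $\psi_{k-1}\psi_k\abs{\nabla u_k}^2$ on $[c_{k-1},c_k]$ and zero on the outer half-cells. Thus
\[
\int\abs{f(\xi)-u_k}^2\dd\mu=\norm{f-\hat u}^2+\frac1{6N}\sum_{k\in K'}\abs{\nabla u_k}^2 .
\]
It remains to compare $\hat u$ with $\tilde u$. We have $\hat u-\tilde u=\sum_{k\in K'}r_k\nabla u_k$, where $r_k$ is the difference of the ramps rising from $0$ to $1$ on $[c_{k-1},c_k]$ and on $[\xi_{k-1},\xi_k]$. Now $\abs{r_k}\le1$, and $r_k$ vanishes outside $(\xi_{k-1}-\frac h2,\xi_k+\frac h2)$. Each point lies in at most two of these intervals, so $\norm{\hat u-\tilde u}\le2D_n(u)$.

(ii) Extend $f$ to an even $2$-periodic function and let $\eta(s)=N(1-N\abs s)_+$. Folding $\eta(\cdot-c_k)$ back into $[0,1]$ at the end points gives $N\psi_k$, so $\bar f_k=(\eta*f)(c_k)$. Therefore
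\[
N\sum_{k\in K'}\abs{\nabla\bar f_k}^2\le\int_0^1\abs{\eta*f'}^2\dd\xi\le\int_0^1\abs{f'}^2\dd\xi .
\]
The first inequality is Cauchy--Schwarz on each $[c_{k-1},c_k]$. The second is Jensen's inequality over a full period, both integrands being even.
\end{proof}

Set $e=(e_1,e_2):=X(t,\xi)-X^n_k(t)$. By \eqref{eq:hats}, the functional \eqref{eq:Yintro} is
\[
Y=\int\abs e^2\dd\mu=\norm X^2-2\sum_{k\in K}X^n_k\cdot\int_0^1X\psi_k\dd\xi+\frac1N\sum_{k\in K}\abs{X^n_k}^2 .
\]
Apply It\^o's formula from Section 2 to the first term. The other two only need the finite-dimensional product rule, since $\psi_k\in V$ is an admissible test function. Collecting terms by means of \eqref{eq:hats}, we obtain
\begin{equation}\label{eq:ito}
\mathrm dY=(\Lambda_1+\Lambda_2+\Lambda_3)\dd t+\mathrm dM,
\end{equation}
where, with $\sigma_j:=b_j(\xi,X(\xi))\,q_j(\xi,\cdot)-b_j(\xi_k,X^n_k)\,q^n_{j,k}\in H$,
\begin{align*}
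\Lambda_1&=-2\norm{v'}^2+2\scp{v'}{(\hat v^n)'}+\frac2N\sum_{k\in K}(A^nv^n)_k\,(v^n_k-\bar v_k),\\
\Lambda_2&=2\int e\cdot\big(\phi(\xi,X(\xi))-\phi(\xi_k,X^n_k)\big)\dd\mu,\\
\Lambda_3&=\sum_j\int\norm{\sigma_j}^2\dd\mu,\qquad
\mathrm dM=2\sum_j\Big\langle\int e_j\sigma_j\dd\mu,\ \mathrm dW_j\Big\rangle .
\end{align*}
By the Cauchy--Schwarz inequality, $\mathrm d\langle M\rangle\le4Y\Lambda_3\dd t$.

\medskip\noindent
\textbf{Step 2: (The Laplacian)}
Put $\lambda=n/N$, $a=\norm{v'}$ and $\hat a=\norm{(\hat v^n)'}$, so that $\hat a^2=N\sum_{k\in K'}\abs{\nabla v^n_k}^2$. By \eqref{eq:SBP} and Lemma \ref{lem:hats}(ii),
\[
\frac1N\sum_{k\in K}(A^nv^n)_k\,(v^n_k-\bar v_k)=\lambda^2N\sum_{k\in K'}\nabla v^n_k\,\big(\nabla\bar v_k-\nabla v^n_k\big)\le\lambda^2(a\hat a-\hat a^2).
\]
Maximizing over $\hat a$ and using $\abs{\lambda-\lambda^{-1}}=\frac1n+\frac1N\le3h$, we find
\[
\Lambda_1\le2\big(-a^2+(1+\lambda^2)a\hat a-\lambda^2\hat a^2\big)\le\tfrac12(\lambda-\lambda^{-1})^2a^2\le5h^2\norm{v'}^2 .
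\]

\medskip\noindent
\textbf{Step 3: (The nonlinearities)}
Add and subtract $\phi(\xi_k,X(\xi))$ in $\Lambda_2$. Then \eqref{eq:onesided}, \eqref{eq:growth} and \eqref{eq:hats} give
\[
\Lambda_2\le\int\Big(L\abs e^2+Ch\big(1+\abs{v(\xi)}^3\big)\abs e\Big)\dd\mu\le(L+1)Y+Ch^2\big(1+\norm v_{L^6}^6\big).
\]

\medskip\noindent
\textbf{Step 4: (The covariance operator)}
By Assumption \ref{ass:noise} and \eqref{eq:qbound}, we have $\norm{\sigma_j}\le C(\abs e+h)+\norm{q_j(\xi,\cdot)-q^n_{j,k}}$ on the support of $\mu$. Hence
\[
\Lambda_3\le C(Y+h^2+\rho_n^2),\qquad\rho_n^2:=\sum_j\int\norm{q_j(\xi,\cdot)-q^n_{j,k}}^2\dd\mu .
\]
We claim that the deterministic quantity $\rho_n^2$ is at most $Ch$. The index $k=0$ occurs only in case (a) and contributes at most $C/N$, by \eqref{eq:qbound}. If $k\ge1$ and $\psi_k(\xi)>0$, then $q^n_{j,k}(\zeta)$ is the mean of $q_j$ over a square of area $h^2$ contained in the disc of radius $5h$ around $z=(\xi,\zeta)$. By Jensen's inequality and $\sum_k\psi_k=1$, these indices contribute, for each $j$, at most
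\begin{equation}\label{eq:kernel}
h^{-2}\iint_{\abs{z-y}\le5h}\abs{q_j(z)-q_j(y)}^2\dd y\dd z\le125\,h\iint\frac{\abs{q_j(z)-q_j(y)}^2}{\abs{z-y}^3}\dd y\dd z ,
\end{equation}
where $y,z\in(0,1)^2$. The last integral is the squared $H^{1/2}$ seminorm of $q_j$, which proves the claim.

\medskip\noindent
\textbf{Step 5: (Conclusion)}
By \eqref{eq:ito} and Steps 2--4, Lemma \ref{lem:gronwall} applies to $Y$ with $c$ independent of $n$ and $\int_0^TF\dd t\le C(h^2+\rho_n^2)\Gamma$. Take $r=p/2$ and use Proposition \ref{prop:energy}. Applying Lemma \ref{lem:hats}(i) on both sides, we arrive at
\begin{equation}\label{eq:final}
\Big[\sup_{t\le T}\norm{E^n(t)}\Big]_p\le C\Big(\big[\norm{E^n(0)}\big]_p+\big[D_n(X^n(0))\big]_p+h+\rho_n\Big).
\end{equation}
Since $D_n(w^n(0))\le h\norm{w_0'}\le Ch$ and $\rho_n\le C\sqrt h$, this proves \eqref{eq:main0}. Proposition \ref{prop:trace} turns it into \eqref{eq:main1}.

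Both $\norm{E^n(0)}$ and $D_n(v^n(0))$ are bounded by the modulus of continuity of $(v_0,w_0)$ at $h$, so their moments tend to $0$ by bounded convergence. Next, $I_n(f)\le2\norm{f'}$ and $I_n(f)\to0$ for every $f\in V$, by continuity of translations in $L^2$. Proposition \ref{prop:energy} and dominated convergence give $[J_n]_p\to0$.

Finally, interpolating between $\norm{\delta u}\le2\norm u$ and $\norm{\delta u}\le h\norm{u'}$ shows that $I_n(f)\le C_\alpha h^{\min\{1,\alpha\}}\norm f_{H^{1+\alpha}}$. Inserting this into \eqref{eq:main1} gives \eqref{eq:main2}. \qed

\section{Applications}

The right-hand side of \eqref{eq:final} involves only the data, so explicit rates need no regularity hypothesis on the solution.

\begin{cor}\label{cor:rate}
Let Assumptions \ref{ass:drift}--\ref{ass:init} hold, let $1\le p<\infty$, and suppose that $v_0\in L^p(\Omega;V)$. Then $\big[\sup_{t\le T}\norm{E^n(t)}\big]_p$ is $O(n^{-1/2})$ in case (a) and $O(n^{-\min\{\theta,1\}})$ in case (b).
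\end{cor}

\begin{proof}
Cauchy--Schwarz on each cell gives $\norm{E^n(0)}+D_n(X^n(0))\le Ch(\norm{v_0'}+\norm{w_0'})$. In case (b) the index $k=0$ is absent, and the left-hand side of \eqref{eq:kernel} is $O(h^{2\min\{\theta,1\}})$. For $\theta<1$ this follows as before, with the $H^\theta$ seminorm. For $\theta\ge1$ it follows from $\int\abs{q_j(z+s)-q_j(z)}^2\dd z\le\abs s^2\norm{q_j}_{H^1}^2$, the integral being over those $z$ with $z,z+s\in(0,1)^2$. Now apply \eqref{eq:final}.
\end{proof}

The FitzHugh--Nagumo nonlinearity
\[
\phi(v,w)=\Big(v-\tfrac13v^3-w,\ \ 0.08\,(v-0.8\,w+0.7)\Big)
\]
is the sum of an affine map and the dissipative term $(-v^3/3,0)$, and it satisfies Assumption \ref{ass:drift} with $m=3$. The study of propagation failure in \cite[Section 6]{SS15} obtains the rate $n^{-1/2}$ for this system by assuming $v\in L^p(\Omega;L^2(0,T;H^2))$ for some $p>2$. By Corollary \ref{cor:rate}, the condition $v_0\in L^2(\Omega;V)$ on the initial value gives the same rate in mean square.

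\end{document}
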